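\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ann}{\mathfrak{ann}}
\newcommand{\sym}{\mathfrak{sym}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bI}{\mathbb I}
\newcommand{\bK}{\mathbb K}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}
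\newcommand{\bW}{\mathbb W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The symmetry gap for complete systems of PDEs]{The symmetry gap for complete systems of higher order partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B06, 53A55; Secondary: 35N10, 17B56}
\keywords{Complete system of PDEs, submaximal symmetry, Cartan geometry}

\begin{abstract}
Systems prescribing all $k$-th order derivatives of $m$ functions of $n$ variables have a known maximal contact symmetry dimension. For $n\ge2$, and $k\ge4$ or $k=3$, $m\ge2$, we show that the next realizable dimension is smaller by exactly $3n-2$. The compatible systems attaining it have exactly $k-2$ non-flat local models, all linear. We also find the sharp bound and the unique extremal model for each irreducible curvature type.
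\end{abstract}
\maketitle

\section{Introduction}

Let $u=(u^1,\dots,u^m)$ be a function of $x=(x_1,\dots,x_n)$, and write $u_\alpha$ for its partial derivative with multi-index $\alpha$. A \emph{complete system} of order $k$ has the form
\begin{equation}\label{E:sys}
u^a_\tau=f^a_\tau\big(x,(u_\alpha)_{|\alpha|<k}\big),\qquad |\tau|=k,\quad 1\le a\le m,
\end{equation}
where the $f^a_\tau$ are smooth on a connected open set $M\subset J^{k-1}(\R^n,\R^m)$. It is \emph{compatible} if a solution passes through every point of $M$. We study \eqref{E:sys} up to local contact transformations, which for $m\ge2$ are point transformations. A system is \emph{flat} if it is everywhere locally equivalent to the trivial system $u_\tau=0$.

For $k\ge4$, and for $k=3$ with $m\geq2$, the largest dimension of the symmetry algebra is
\begin{equation}\label{E:max}
\fM=n^2+2n+m^2+m\binom{n+k-1}{n},
\end{equation}
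and the trivial system attains it. See Gaussier--Merker \cite{GM} for point symmetries, and \cite{DKM,YY} for the contact geometry. The \emph{symmetry gap problem} asks for the largest symmetry dimension $\fS$ of a non-flat system. For ordinary differential equations ($n=1$), the answer is recalled in Table~\ref{T:known}. Second order systems and scalar third order systems are parabolic geometries, and so belong to the general theory of Kruglikov--The \cite{KT1}.

\begin{table}[h]
\[
\begin{array}{|lcl|}\hline
\text{Equations}&\fM-\fS&\text{Reference}\\\hline\hline
\text{Scalar ODEs of order 5 or 7}&1&\text{Lie, see \cite{Olver}}\\
\text{Other scalar ODEs of order}\ge4&2&\text{Lie, see \cite{Olver}}\\
\text{Vector ODEs of order}\ge3&2&\text{Kessy--The \cite{KeT}}\\\hline
\end{array}
\]
\caption{Known gaps for non-parabolic complete systems}\label{T:known}
\end{table}

We settle all the remaining cases. Throughout, we assume
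\begin{equation}\label{E:range}
n\ge2,\qquad k\ge3,\qquad (m,k)\ne(1,3).
\end{equation}

\begin{thm}\label{T:main}
The submaximal contact symmetry dimension of the systems \eqref{E:sys} is
\[
\fS=\fM-(3n-2).
\]
The upper bound holds without assuming compatibility, and it is attained by compatible systems.
\end{thm}

Thus the gap depends neither on the order nor on the number of unknowns, and there are no exceptional orders. We know of no earlier determination of $\fS$ for any triple in the range \eqref{E:range}.

The closest earlier work on these systems is the following. Doubrov--Komrakov--Morimoto \cite{DKM} treated their equivalence problem by Cartan connections. Yamaguchi--Yatsui \cite{YY} studied the relevant Lie algebra cohomology using Kostant's theorem. The invariants of linear systems were described by Se-ashi \cite{Se} and Doubrov--Machida--Morimoto \cite{DMM}. The latter authors also deform the scalar third order system by altering one equation, and check by computer that its symmetry dimension drops.

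Our proof uses a canonical Cartan geometry of type $(\g,P)$, where $\dim\g=\fM$. The symmetry algebra is bounded by the Tanaka prolongation of the annihilator of the harmonic curvature $\kappa_H$. This bound is due to Kruglikov--The \cite{KT1,KT2} for parabolic geometries, and we use the short argument given for ODEs in \cite[\S2.3]{KeT}. For $n\ge2$, the harmonic curvature lies entirely in degree one and can be read off from the first derivatives of $f$. It takes values in a multiplicity-free module $\bE$ for $G_0=\GL_n\times\GL_m$. We show that the positive part of the prolongation always vanishes, which costs $n$ symmetries. Every nonzero $G_0$-orbit in $\bE$ has dimension at least $2n-2$, which accounts for the rest of the gap.

The extremal systems are explicit. Let $e_i$ be the unit multi-indices. For $1\le j\le k-1$ and an $m\times m$ matrix $N$, let $L_j(N)$ be the linear system
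\begin{equation}\label{E:model}
u_\tau=\sum_{1\le r\le \tau_1/(j+1)}\frac{(-1)^{r+1}}{r!}\,\frac{\tau_1!}{(\tau_1-r(j+1))!}\;N^r\,u_{\tau-r(j+1)e_1+rje_n},\qquad|\tau|=k.
\end{equation}
Its solutions are the images of the polynomials of degree $<k$ under $\exp(x_1^{j+1}\partial_{x_n}^jN)$. For $m\ge2$, let $N_0$ be the matrix whose only nonzero entry is a $1$ in position $(1,m)$. Finally, let $J$ be the incompatible system
\begin{equation}\label{E:J}
u^1_{ke_1}=x_2,\qquad u^a_\tau=0\ \text{ for all other }(a,\tau)\text{ with }|\tau|=k.
\end{equation}
For an irreducible summand $\bU\subset\bE$, let $\fS_\bU$ be the largest symmetry dimension of a system whose harmonic curvature is valued in $\bU$ and is not identically zero.

\begin{thm}\label{T:main2}
The irreducible summands $\bU\subset\bE$ and the numbers $\fS_\bU$ are given in Table~\ref{T:main2tab}. A system realizing $\fS_\bU$ is equivalent to the listed model near each point where $\kappa_H\ne0$.
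\end{thm}

\begin{table}[h]
\[
\begin{array}{|cllc|}\hline
\bU&\text{Range}&\fS_\bU&\text{Model}\\\hline\hline
\bW_j^{\tr}&2\le j\le k-1&\fM-(3n-2)&L_j(\id)\\
\bW_j^{\tf}&1\le j\le k-1,\ m\ge2&\fM-(3n+2m-5)&L_j(N_0)\\
\bI&&\fM-(3n+m-3)&J\\\hline
\end{array}
\]
\caption{Sharp bounds and models for each curvature type}\label{T:main2tab}
\end{table}

No assumption on the curvature type is needed to classify the submaximal systems.

\begin{thm}\label{T:class}
Near each point where $\kappa_H\neq0$, a compatible system with symmetry dimension $\fS$ is equivalent to exactly one of $L_2(\id),\dots,L_{k-1}(\id)$. Without compatibility, the only further model is $J$, and it occurs only for $m=1$.
\end{thm}

For example, scalar fourth order systems in two variables $x,y$ have $\fM=19$ and $\fS=15$. The two compatible submaximal models are
\[
\{u_{xxxx}=24u_{xyy},\ \ u_{xxxy}=6u_{yyy}\}\qquad\text{and}\qquad\{u_{xxxx}=24u_{yyy}\},
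\]
where the fourth derivatives not displayed are set to zero. In \S\ref{S:concl} we also deduce a linearization theorem, which is sharp for scalar systems.

\section{An upper bound from the harmonic curvature}

From now on, $d:=k-1$.

\subsection{The canonical Cartan geometry}

\subsubsection{Complete systems as pairs of distributions}

On $M$, consider the total derivatives
\[
D_i=\partial_{x_i}+\sum_{a,\,|\alpha|<d}u^a_{\alpha+e_i}\partial_{u^a_\alpha}+\sum_{a,\,|\alpha|=d}f^a_{\alpha+e_i}\partial_{u^a_\alpha},
\]
and the distributions $E=\langle D_1,\dots,D_n\rangle$ and $F=\langle\partial_{u^a_\alpha}:|\alpha|=d\rangle$. Their sum is the Cartan distribution of $J^d$, and the system is compatible exactly when $E$ is integrable.

By the Lie--B\"acklund theorem \cite{Olver}, contact transformations are prolonged from $J^1$, and from $J^0$ if $m\geq2$. In particular they preserve $F$. Hence contact equivalences of systems are the local diffeomorphisms matching the pairs $(E,F)$. We write $\sym$ for the Lie algebra of vector fields on $M$ preserving $E$ and $F$.

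\subsubsection{The model algebra}

Let $\cP_j$ be the space of homogeneous polynomials of degree $j$ in auxiliary variables $z_1,\dots,z_n$. Put $\partial_i=\partial/\partial z_i$ and $\vartheta=\sum z_i\partial_i$. Let $W=\R^m$, with basis $w_1,\dots,w_m$, and set
\[
V_j=\cP_j\otimes W,\qquad V=V_0\oplus\dots\oplus V_d.
\]
Define $\fq=\fn\oplus\g_0\oplus\g_1\subset\gl(V)$ by
\[
\fn=\langle\partial_i\rangle,\qquad\g_0=\langle z_i\partial_l\rangle\oplus\gl(W),\qquad\g_1=\langle z_i(\vartheta-d)\rangle.
\]
Homogenization identifies $V$ with $S^d\R^{n+1}\otimes W$, and $\fq\cong\fsl_{n+1}\oplus\gl_m$ with the image of $\gl_{n+1}\oplus\gl_m$.

Let $\g=\fq\ltimes V$, so $\dim\g=\fM$. It is graded by the eigenvalues of $\sZ=\vartheta-k\,\id\in\g_0$. The subspace $\fn$ has degree $-1$, and $V_j$ has degree $j-k$. Thus $\g_-=\fn\oplus V$ is generated by $\g_{-1}=\fn\oplus V_d$. Put $\fp=\g_0\oplus\g_1$ and $\g^i=\bigoplus_{l\ge i}\g_l$. Let
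\[
P=G_0\ltimes\exp\g_1\subset\GL(V),\qquad G_0=\GL_n\times\GL_m.
\]

The group $G_0$ consists of all graded automorphisms of $\g_-$ that preserve $\fn$ and $V_d$. Indeed, after composing with an element of $\GL_n$, such an automorphism fixes $\fn$ pointwise. It then commutes with all $\partial_i$ on $V$, and so is determined by its restriction to $V_0=W$.

Given a system \eqref{E:sys}, define a frame $X\mapsto\widehat X$ on $M$, linear in $X\in\g_-$, by
\[
\widehat{\partial_i}=-D_i,\qquad\widehat{z^\alpha w_a/\alpha!}=\partial_{u^a_\alpha}.
\]
Collect the right-hand sides into $\mathbf f=\sum f^a_\tau z^\tau w_a/\tau!:M\to V_k$. For $v,v'\in V$, direct computation gives
\begin{equation}\label{E:brackets}
[\widehat v,\widehat{v'}]=0,\qquad
[\widehat{\partial_i},\widehat v]=\widehat{\partial_iv}+\widehat{\partial_i(\widehat v\,\mathbf f)},\qquad
[\widehat{\partial_i},\widehat{\partial_l}]=\widehat{I_{il}},
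\end{equation}
where $I_{il}:=\partial_l(D_i\mathbf f)-\partial_i(D_l\mathbf f)$ is valued in $V_d$. So the weak derived flag of $E\oplus F$ has constant symbol $\g_-$. The pair $(E,F)$ reduces the graded frame bundle to $G_0$. It is therefore a filtered $G_0$-structure in the sense of \cite{Cap}, and our frame is a section of it.

\subsubsection{Normal Cartan connections}

Write $C^p=\bigwedge^p\g_-^*\otimes\g$, with Lie algebra differential $\delta$ and cohomology $H^p$. A subscript $r$ denotes the component of $\sZ$-degree $r$. We make $C^p$ a $P$-module by identifying it with $\bigwedge^p(\g/\fp)^*\otimes\g$.

\begin{prop}\label{P:coh}
We have $H^1_r=0$ for $r\ge1$, and $H^2_r=0$ for $r\ge2$.
\end{prop}

These cohomology groups are among those studied in \cite{YY}. An elementary proof is given in Appendix~\ref{A:coh}.

The next lemma uses the standard construction by an inner product, as in \cite[\S3]{CDT}.

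\begin{lem}\label{L:normal}
There is a graded $P$-invariant subspace $\cN\subset C^2$ with $C^2=\cN\oplus\im\delta$.
\end{lem}

\begin{proof}
Give $V\cong S^d\R^{n+1}\otimes\R^m$ the inner product induced by the Euclidean ones. Give $\fq$ the inner product $\tr(X^\top Y)$, and declare $\fq\perp V$. The grading of $\g$ is then orthogonal. The image $Q\supset P$ of $\GL_{n+1}\times\GL_m$ in $\GL(V)$ is closed under transposition, and the adjoint of $\Ad_g$ is $\Ad_{g^\top}$. Hence the adjoint $\delta_\g^*$ of the differential of $\bigwedge^\bullet\g^*\otimes\g$ is $Q$-equivariant.

Restriction to $\g_-$ is a chain map onto $C^\bullet$. The orthogonal complement of its kernel is $\bigwedge^\bullet(\g/\fp)^*\otimes\g$. So $\delta_\g^*$ preserves this space and restricts on it to the adjoint $\delta^*$ of $\delta$. Take $\cN=\ker\delta^*$.
\end{proof}

Let $(\cG\to M,\omega)$ be a Cartan geometry of type $(\g,P)$. For $X\in\g$, put $\widetilde X=\omega^{-1}(X)$. The curvature function $\kappa:\cG\to C^2$ is $P$-equivariant and satisfies
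\begin{equation}\label{E:curv}
\omega([\widetilde X,\widetilde Y])=[X,Y]-\kappa(X,Y).
\end{equation}
The geometry is \emph{regular} if $\kappa$ has only components of positive degree, and \emph{normal} if $\kappa$ is valued in $\cN$. The Jacobi identity applied to \eqref{E:curv} gives the Bianchi identity
\begin{equation}\label{E:Bianchi}
\delta\kappa(X,Y,Z)=\sum_{\text{cyclic}}\Big(\kappa(X,\kappa(Y,Z))-(\widetilde X\kappa)(Y,Z)\Big),\qquad X,Y,Z\in\g_-.
\end{equation}

We now apply \v Cap's version \cite[Thm.~4.12]{Cap} of a theorem of Morimoto \cite{Mor}. It requires that
\begin{itemize}
\item $(\g,P)$ be an admissible pair, with $P$ of split exponential type;
\item $\g$ be the full prolongation of $(\g_-,\g_0)$, that is, $H^1_r=0$ for $r\geq1$;
\item a normalization condition $\cN$ as in Lemma~\ref{L:normal} be given.
\end{itemize}
The first requirement holds because $\fp$ acts faithfully on $V$ and $P=G_0\ltimes\exp\g_1$. The second is part of Proposition~\ref{P:coh}. The conclusion is the following.

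\begin{thm}[\cite{Cap}]\label{T:Cap}
Passing to the underlying structure is an equivalence from the category of regular, normal Cartan geometries of type $(\g,P)$ to that of filtered $G_0$-structures with symbol $\g_-$.
\end{thm}

Thus each system \eqref{E:sys} has a canonical geometry $(\cG\to M,\omega)$. The distributions $E$ and $F$ are the projections of $\omega^{-1}(\fn)$ and $\omega^{-1}(V_d)$. The algebra $\sym$ is identified with the $P$-invariant vector fields on $\cG$ that preserve $\omega$.

\subsection{The harmonic curvature in coordinates}

Let $\bI$ be the space of closed $2$-forms in $z$ with coefficients in $V_d$. A system determines two functions on $M$:
\[
I=\sum_{i<l}I_{il}\,\dd z_i\wedge\dd z_l\in\bI,\qquad A\in\Hom(V_d,V_k),\quad Av=\widehat v\,\mathbf f.
\]
Here $I=-\dd\big(\sum_i(D_i\mathbf f)\,\dd z_i\big)$, with $\dd$ acting in $z$, and $I$ vanishes identically exactly when the system is compatible. The entries of $A$ are the derivatives $\partial f^a_\tau/\partial u^b_\alpha$ with $|\alpha|=d$.

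For any pair $(I,A)\in\bI\oplus\Hom(V_d,V_k)$, extend $A$ by zero on $V_0,\dots,V_{d-1}$. Define $c_{I,A}\in C^2_1$ by
\[
c_{I,A}(\partial_i,\partial_l)=I_{il},\qquad c_{I,A}(\partial_i,v)=\partial_iAv,\qquad c_{I,A}(v,v')=0.
\]
Let $\bT\subset\Hom(V_d,V_k)$ consist of the restrictions to $V_d$ of the operators
\begin{equation}\label{E:T}
B=\sum_iQ_i\partial_i+L,\qquad Q_i\in\cP_2,\quad L\in\cP_1\otimes\gl(W).
\end{equation}

We shall use the following elementary fact. Every linear map $V\to\R[z]\otimes W$ is uniquely a differential operator of order $\le d$ with polynomial coefficients, and its commutator with $\partial_i$ is obtained by differentiating the coefficients.

\begin{lem}\label{L:exact}
We have $c_{I,A}\in\im\delta$ if and only if $I=0$ and $A\in\bT$.
\end{lem}

\begin{proof}
The element $\id\in\g_0$ acts by $1$ on $c_{I,0}$ and by $0$ on $c_{0,A}$. On $C^1_1$ it has only the eigenvalues $0$ and $-1$, because $\fn^*\otimes V$ lies in degrees $\le0$. So if $c_{I,A}=\delta\psi$, then $I=0$, and we may take $\psi\in C^1_1$ to be annihilated by $\id$. This means that $\psi_i:=\psi(\partial_i)\in\g_0$, that $\psi(V_j)\subset V_{j+1}$ for $j<d$, and that $\psi(V_d)=0$.

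For such $\psi$, we have $\delta\psi(v,v')=0$ and
\[
\delta\psi(\partial_i,\partial_l)=[\partial_i,\psi_l]-[\partial_l,\psi_i],\qquad
\delta\psi(\partial_i,v)=\partial_i\psi v-\psi\partial_iv+\psi_iv.
\]
Put $B=A-\psi|_V$. This map raises the polynomial degree by one, and $B|_{V_d}=A$. The equation $\delta\psi(\partial_i,v)=\partial_iAv$ says that $[\partial_i,B]=\psi_i$. By the fact above, $[\partial_i,B]\in\g_0$ for all $i$ exactly when $B$ has the form \eqref{E:T}. Hence $A\in\bT$.

Conversely, let $A=B|_{V_d}$ with $B$ as in \eqref{E:T}. Then $\psi_i=[\partial_i,B]$ and $\psi|_V=A-B$ solve $\delta\psi=c_{0,A}$.
\end{proof}

Thus the $G_0$-module
\[
\bE:=\bI\oplus\bW,\qquad\bW:=\Hom(V_d,V_k)/\bT,
\]
embeds in $C^2_1/\im\delta$. Let $\cW:M\to\bW$ be the class of $A$.

We define the \emph{harmonic curvature} $\kappa_H$ to be the class of $-\kappa_1$ in $C_1^2/\im\delta$. It is $P$-equivariant, with $\exp\g_1$ acting trivially on the target. By normality, $\kappa_H$ determines $\kappa_1$.

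\begin{prop}\label{P:KH}
The function $\kappa_H$ is valued in $\bE$. At points of $\cG$ lying over the frame $X\mapsto\widehat X$, it equals $(I,\cW)$. The system is flat if and only if $\kappa_H\equiv0$.
\end{prop}

\begin{proof}
Let $\sigma$ be a local section of $\cG$ lying over the frame. Then $\sigma^*\omega(\widehat X)=X+\psi(X)$, where $\psi$ is a $C^1$-valued function with components of positive degree. By \eqref{E:brackets}, $[\widehat X,\widehat Y]$ has frame components $[X,Y]+c(X,Y)$, where $c$ has positive degree and $c_1=c_{I,A}$. Evaluating the curvature form on $\sigma_*\widehat X$ and $\sigma_*\widehat Y$ gives
\[
\kappa(X+\psi X,Y+\psi Y)=\widehat X(\psi Y)-\widehat Y(\psi X)-(1+\psi)\big([X,Y]+c(X,Y)\big)+[X+\psi X,Y+\psi Y].
\]
The two derivative terms have degree at least two. The degree one part is therefore $\kappa_1=-c_{I,A}+\delta\psi_1$. Together with equivariance, this proves the first two assertions.

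The trivial system has $\kappa_H\equiv0$, so the same is true of every flat system. Conversely, let $\kappa_H\equiv0$, so that $\kappa_1\equiv0$. Suppose that $\kappa$ vanishes identically in degrees $<r$, where $r\ge2$. Then \eqref{E:Bianchi} gives $\delta\kappa_r=0$. By Proposition~\ref{P:coh}, $\kappa_r\in\im\delta\cap\cN=0$. Hence $\kappa\equiv0$. This applies to the trivial system too, and any two Cartan geometries of type $(\g,P)$ with zero curvature are locally isomorphic.
\end{proof}

\begin{rem}
Along a solution, $A$ depends only on the linearization of the system at that solution. So a compatible system is flat if and only if all its linearizations are flat. This fails for ODEs, where the non-trivial equations of C-class are counterexamples \cite{CDT}.
\end{rem}

\subsection{Symmetries and Tanaka prolongation}

Fix $b\in\cG$. Since $M$ is connected, the map $\xi\mapsto\omega(\xi_b)$ is injective on $\sym$; see \cite{CN}. Let $\ff(b)\subset\g$ be its image. Let $\fs(b)\subset\g$ be the associated graded space of $\ff(b)$ for the filtration $\g^i$.

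For $\xi,\eta\in\sym$, the identities $\mathcal L_\xi\omega=\mathcal L_\eta\omega=0$ give
\[
\omega([\xi,\eta])=\kappa(\omega(\xi),\omega(\eta))-[\omega(\xi),\omega(\eta)].
\]
Since $\kappa$ vanishes on insertion of $\fp$, and $\omega$ is equivariant, we have
\begin{equation}\label{E:f}
[\ff(b)\cap\fp,\ff(b)]\subset\ff(b),\qquad\ff(bg)=\Ad_{g^{-1}}\ff(b)\quad(g\in P).
\end{equation}

For $\phi\in\bE$, let $\ann(\phi)\subset\g_0$ be its annihilator. The corresponding \emph{Tanaka prolongation} in $\g$ is
\[
\fa^\phi=\g_-\oplus\ann(\phi)\oplus\fa^\phi_1,\qquad\fa_1^\phi=\{Y\in\g_1:[Y,\g_{-1}]\subset\ann(\phi)\}.
\]
The proof of the next statement follows \cite{KT2} and \cite[\S2.3]{KeT}.

\begin{thm}\label{T:upper}
For every $b\in\cG$, we have $\fs(b)\subset\fa^{\kappa_H(b)}$.
\end{thm}

\begin{proof}
Let $\xi\in\sym$ with $Y:=\omega(\xi_b)\in\fp$. Then $0=(\xi\kappa_H)(b)=-Y\cdot\kappa_H(b)$. As $\g_1$ acts trivially on $\bE$, this gives $\fs_0(b)\subset\ann(\kappa_H(b))$.

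Now suppose that $Y\in\g_1$, and let $X\in\g_{-1}$. The field $\xi$ commutes with $\widetilde X$, so it annihilates $\widetilde X\kappa_H$. Evaluating at $b$ gives $(\widetilde Y\widetilde X\kappa_H)(b)=0$. Also $\widetilde Y\kappa_H\equiv0$. By \eqref{E:curv},
\[
0=([\widetilde Y,\widetilde X]\kappa_H)(b)=-[Y,X]\cdot\kappa_H(b).
\]
So $Y\in\fa_1^{\kappa_H(b)}$.
\end{proof}

\section{Evaluating the upper bounds}

\subsection{Irreducible summands}

We use the Borel subalgebra of $\g_0$ whose raising operators are the $z_i\partial_l$ with $i<l$ and the strictly upper triangular matrices in $\gl(W)$. By Pieri's rule,
\[
\Hom(\cP_d,\cP_{d+1})=\bK_0\oplus\dots\oplus\bK_d,
\]
where $\bK_j$ is the irreducible $\GL_n$-module of highest weight $(j+1,0,\dots,0,-j)$. Its highest weight vector is the restriction of $z_1^{j+1}\partial_n^j$. Multiplications by linear forms span $\bK_0$, and vector fields with quadratic coefficients span $\bK_0\oplus\bK_1$. Hence
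\[
\bT=(\bK_0\otimes\gl(W))\oplus(\bK_1\otimes\id).
\]
Again by Pieri's rule, $\bI$ is irreducible, with $\GL_n$-highest weight $(k,1,0,\dots,0)$. Therefore $\bE$ is the direct sum of the modules in Table~\ref{T:modules}. They are absolutely irreducible and pairwise non-isomorphic.

\begin{table}[h]
\[
\begin{array}{|llll|}\hline
\bU&\text{Range}&\text{Highest weight vector }\phi_\bU&\rho_\bU\\\hline\hline
\bW_j^{\tr}=\bK_j\otimes\id&2\le j\le d&z_1^{j+1}\partial_n^j\otimes\id&2n-3\\
\bW_j^{\tf}=\bK_j\otimes\fsl(W)&1\le j\le d,\ m\ge2&z_1^{j+1}\partial_n^j\otimes N_0&(2n-3)+(2m-3)\\
\bI&&z_1^d\,\dd z_1\wedge\dd z_2\otimes w_1&(2n-3)+(m-1)\\\hline
\end{array}
\]
\caption{The irreducible summands of $\bE$}\label{T:modules}
\end{table}

The number $\rho_\bU$ is the dimension of the orbit of the line $[\phi_\bU]$, which is a product of flag varieties. The $\GL_n$-factor consists of lines inside hyperplanes for $\bW_j^{\tr}$ and $\bW_j^{\tf}$, and of lines inside planes for $\bI$. Both have dimension $2n-3$, also when $n=2$. The $\GL_m$-factor is a point for $\bW_j^{\tr}$, the variety of lines inside hyperplanes for $\bW_j^{\tf}$, and $\mathbb P^{m-1}$ for $\bI$.

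\subsection{Vanishing of the prolongation}

\begin{lem}\label{L:rigid}
If $0\ne\phi\in\bE$, then $\fa_1^\phi=0$.
\end{lem}

\begin{proof}
Suppose not. Acting by $\GL_n$, we may assume that $Y=z_1(\vartheta-d)\in\fa_1^\phi$. Then $\phi$ is annihilated by
\[
[\partial_i,Y]=z_1\partial_i\quad(i\ge2),\qquad H:=[\partial_1,Y]=z_1\partial_1+\vartheta-d\,\id.
\]
The pair $(\vartheta,\id)$ acts by $(1,0)$ on $\bW$ and by $(k+1,1)$ on $\bI$. So $H$ acts as $z_1\partial_1+1$ on $\bW$ and as $z_1\partial_1+2$ on $\bI$.

The joint kernel in $\bE$ of the $z_1\partial_i$ with $i\ge2$ is spanned by weight vectors for the diagonal subalgebra of $\g_0$. Let $(\nu_1,\dots,\nu_n)$ be the $\gl_n$-weight of one of them. By $\fsl_2$-theory, $\nu_1\ge\nu_i$ for all $i$. Since $\sum\nu_i\in\{1,k+1\}$, we get $\nu_1>0$. Thus $H$ has only positive eigenvalues on this kernel, which contradicts $H\cdot\phi=0$.
\end{proof}

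Consequently,
\begin{equation}\label{E:dima}
\dim\fa^\phi=\fM-n-\dim(G_0\cdot\phi),\qquad0\ne\phi\in\bE.
\end{equation}

\subsection{Orbits of least dimension}

The following is the highest weight argument of \cite{KT1}, applied to the reducible module $\bE$.

\begin{lem}\label{L:orbit}
Let $\bE'\subset\bE$ be a submodule, and let $\rho$ be the minimum of $\rho_\bU$ over the irreducible summands $\bU\subset\bE'$. If $0\neq\phi\in\bE'$, then
\[
\dim\fa^\phi\le\fM-n-1-\rho.
\]
Equality holds if and only if $\phi\in G_0\cdot\phi_\bU$ for some $\bU\subset\bE'$ with $\rho_\bU=\rho$.
\end{lem}

\begin{proof}
For $t\in\R^\times$, the element $t^\sZ\in G_0$ acts on $\bE$ by $t$. So $\dim(G_0\cdot\phi)$ exceeds by one the dimension of the orbit of $[\phi]$. The latter equals the complex dimension of the orbit $\Omega$ of $[\phi]$ under the complexified group.

By Borel's fixed point theorem, the closure of $\Omega$ contains a highest weight line. Since $\bE'$ is multiplicity-free, this line is $[\phi_\bU]$ for some $\bU\subset\bE'$. Orbits in the boundary of $\Omega$ have smaller dimension than $\Omega$. Hence $\dim\Omega\ge\rho_\bU\geq\rho$, and $\dim\Omega=\rho$ exactly when $\Omega$ is the orbit of some $[\phi_\bU]$ with $\rho_\bU=\rho$.

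In that case, $[\phi]$ is a real point of a product of flag varieties, so it corresponds to real flags. The group $G_0$ is transitive on these. Using $t^\sZ$ again, we get $\phi\in G_0\cdot\phi_\bU$. Now apply \eqref{E:dima}.
\end{proof}

\section{Submaximally symmetric systems}

\subsection{The models}

\begin{prop}\label{P:models}
For each $\bU$, the model in Table~\ref{T:main2tab} has nowhere vanishing $\kappa_H$, valued in $G_0\cdot\phi_\bU$. Its symmetry dimension is $\dim\fa^{\phi_\bU}=\fM-n-1-\rho_\bU$. The systems $L_j(N)$ are compatible.
\end{prop}

\begin{proof}
Write $\phi=\phi_\bU$. By Theorem~\ref{T:upper} and Lemma~\ref{L:rigid}, it suffices to compute $\kappa_H$ and to exhibit $\dim V+n+\dim\ann(\phi)$ independent symmetries. In this proof, we also regard elements of $V_j$ as functions of $x$.

\emph{The systems $L_j(N)$.} The operator $S=x_1^{j+1}\partial_{x_n}^jN$ on $\R[x]\otimes W$ raises degrees by one. It is locally nilpotent, since it lowers the degree in $x_n$. Put $\mathcal U=e^SV$. We have
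\[
e^{-S}\partial_{x_1}e^S=\partial_{x_1}+(j+1)x_1^j\partial_{x_n}^jN,\qquad e^{-S}\partial_{x_i}e^S=\partial_{x_i}\quad(i\ge2).
\]
These operators preserve $V$, so $\mathcal U$ is translation invariant. Taking the $d$-jet at $0$ maps $\mathcal U$ isomorphically onto $V$, because $e^S-1$ raises degrees. By translation invariance, the same is true at every point.

For $u\in\mathcal U$, the polynomial $e^{-S}u$ has degree at most $d$. So $\partial^\tau(e^{-S}u)(0)=0$ for $|\tau|=k$. Expanding the exponential gives \eqref{E:model} at $x=0$, and hence at all $x$. Thus $L_j(N)$ is compatible, with solution space $\mathcal U$. Only the term $r=1$ of \eqref{E:model} involves derivatives of order $d$, and it gives $A=S|_{V_d}$. For the pairs $(j,N)$ in Table~\ref{T:main2tab}, we obtain $(I,\cW)=\phi$.

Translations in $x$ are symmetries, and so are the shifts $u\mapsto u+h$ with $h\in\mathcal U$. Next, $S$ is a highest weight vector in a finite-dimensional $G_0$-module of differential operators. It generates an irreducible submodule, which restriction to $V_d$ maps isomorphically onto $\bU$. So the stabilizer of $\phi$ in $G_0$ commutes with $S$, and therefore preserves $\mathcal U$. It acts by linear changes of $x$ and $u$, and supplies the remaining $\dim\ann(\phi)$ symmetries.

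\emph{The system $J$.} Consider all systems with $\mathbf f=g_0+\sum x_ig_i$, where $g_0,\dots,g_n\in V_k$ are constant. They have $A=0$ and $I=-\dd(\sum g_i\,\dd z_i)$. For $J$, this gives $I=-\phi/d!$.

A shift $u\mapsto u+h_k+h_{k+1}$, with $h_l\in V_l$, adds $h_k$ to $g_0$ and $\partial_ih_{k+1}$ to $g_i$. By the Poincar\'e lemma, two of these systems with the same $I$ differ by a unique such shift. Translations and elements of the stabilizer of $\phi$ carry $J$ to systems of this kind with the same $I$. So each of them becomes a symmetry after composing with a shift. Shifts by elements of $V$ are also symmetries, which gives the required number.
\end{proof}

\subsection{Uniqueness}

We first normalize $\ff(b)$ using weights, by the method of The \cite{The}; see also \cite[App.~A]{KeT}. We then recover the whole curvature from the Bianchi identity.

Let $\mathfrak h\subset\g_0$ be the diagonal subalgebra, and let $\mu\in\mathfrak h^*$ be the weight of $\phi_\bU$.

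\begin{lem}\label{L:weights}
No weight of $\g^*\otimes\fp$ is a positive multiple of $\mu$.
\end{lem}

\begin{proof}
Suppose that $r\mu$ is such a weight. Since $\mu(\sZ)=1$, the number $r$ is a positive integer. The element $\id$ acts by $0$ on $\fq^*\otimes\fp$ and by $-1$ on $V^*\otimes\fp$. This excludes $\bU=\bI$, for which $\mu(\id)=1$.

In the other cases $\mu(\id)=0$, so $r\mu$ is a sum of two weights of $\fq\cong\fsl_{n+1}\oplus\gl_m$. On $z_1\partial_1$, the roots of $\fsl_{n+1}$ take the values $0,\pm1$, and the roots of $\gl_m$ vanish. On the other hand, $r\mu(z_1\partial_1)=r(j+1)$.

For $\bW_j^{\tr}$, we get $3\le r(j+1)\le2$, which is absurd. For $\bW_j^{\tf}$, the weight $\mu$ is nonzero on $\mathfrak h\cap\fsl(W)$, so one of the two summands is a root of $\gl_m$. Then $2\le r(j+1)\le1$, which is again absurd.
\end{proof}

\begin{prop}\label{P:unique}
Let $\phi=\phi_\bU$ and $\fa=\fa^\phi$. Suppose that a system has $\dim\sym=\dim\fa$, and that $\kappa_H\in G_0\cdot\phi$ over a point $p\in M$. Then near $p$ it is equivalent to the model for $\bU$.
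\end{prop}

\begin{proof}
\emph{Step 1: there is $b\in\cG$ over $p$ with $\kappa_H(b)=\phi$ and $\ff(b)=\fa$.} Start with any $b$ over $p$ such that $\kappa_H(b)=\phi$. By Theorem~\ref{T:upper} and the dimension hypothesis, $\fs(b)=\fa$.

Choose $T\in\ker\mu\subset\ann(\phi)$ so that the only weights of $\g^*\otimes\fp$ vanishing on $T$ are multiples of $\mu$. By Lemma~\ref{L:weights}, $T$ acts invertibly on the part of $\g^*\otimes\fp$ of positive degree. It also acts invertibly on $\g_1$, whose weights occur in $\g_0^*\otimes\g_1$.

Now $\ff(b)$ contains $T+Y$ for some $Y\in\g_1$. Solve $[T,Y']=Y$ with $Y'\in\g_1$. Then $\Ad_{\exp Y'}(T+Y)=T$. Replacing $b$ by $b\exp(-Y')$ does not change $\kappa_H(b)$, and by \eqref{E:f} it gives $T\in\ff(b)$.

Let $\mathfrak c\subset\fp$ be an $\mathfrak h$-invariant complement to $\fa$ in $\g$. Since $\fs(b)=\fa$, the space $\ff(b)$ is the graph of a map $\mathfrak D:\fa\to\mathfrak c$ whose components have positive degree. By \eqref{E:f}, this graph is invariant under $[T,\cdot]$. So $T\cdot\mathfrak D=0$, and hence $\mathfrak D=0$.

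\emph{Step 2: the curvature $\kappa(b)$ is determined.} The symmetries span an involutive distribution of constant rank on $\cG$. Let $\mathcal O$ be a small leaf through $b$. Local flows of symmetries preserve $\omega$ and $\sym$, so along $\mathcal O$ we have $\ff=\fa$ and $\kappa=\kappa(b)$. In particular, the fields $\widetilde X$ with $X\in\fa$ form a frame on $\mathcal O$. Since $\g_-\subset\fa$, the derivative terms in \eqref{E:Bianchi} vanish at $b$. Thus $\kappa=\kappa(b)$ satisfies
\begin{equation}\label{E:alg}
\delta\kappa(X,Y,Z)=\sum_{\text{cyclic}}\kappa(X,\kappa(Y,Z)).
\end{equation}

By Proposition~\ref{P:models}, all of the above applies to the model as well. This yields $b'$, $\mathcal O'$ and $\kappa'=\kappa'(b')$. Both harmonic curvatures equal $\phi$, so $\kappa_1=\kappa_1'$. Suppose that $\kappa$ and $\kappa'$ agree in degrees $<r$, where $r\ge2$. The degree $r$ part of the right-hand side of \eqref{E:alg} involves only components of degree $<r$. Hence $\delta(\kappa_r-\kappa'_r)=0$. By Proposition~\ref{P:coh}, $\kappa_r-\kappa_r'\in\im\delta\cap\cN=0$. Therefore $\kappa=\kappa'$.

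\emph{Step 3: the equivalence.} By \eqref{E:curv}, the frames on $\mathcal O$ and $\mathcal O'$ have the same constant structure functions. So there is a local diffeomorphism $\mathcal O\to\mathcal O'$ that sends $b$ to $b'$ and matches the frames. The projection $\mathcal O\to M$ is a submersion with vertical distribution $\omega^{-1}(\ann(\phi))$. It maps $\omega^{-1}(\fn)$ onto $E$ and $\omega^{-1}(V_d)$ onto $F$. The same holds for $\mathcal O'$. Hence the diffeomorphism descends to a local equivalence of the two systems.
\end{proof}

\subsection{Conclusion and nonlinear systems}\label{S:concl}

\begin{proof}[Proof of Theorems~\ref{T:main}, \ref{T:main2} and \ref{T:class}]
A non-flat system has a point $b$ with $\kappa_H(b)\ne0$, by Proposition~\ref{P:KH}. At any such point, Theorem~\ref{T:upper} gives
\[
\dim\sym\le\dim\fa^{\kappa_H(b)}.
\]

Lemma~\ref{L:orbit} with $\bE'=\bU$ gives $\fS_\bU\le\fM-n-1-\rho_\bU$, and Proposition~\ref{P:models} gives equality. If a system attains this value, then Lemma~\ref{L:orbit} forces $\kappa_H(b)\in G_0\cdot\phi_\bU$, so Proposition~\ref{P:unique} applies. This proves Theorem~\ref{T:main2}.

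Now take $\bE'=\bE$. By Table~\ref{T:modules}, the minimum of $\rho_\bU$ is $2n-3$. It is attained exactly by $\bW_2^{\tr},\dots,\bW_d^{\tr}$ and, if $m=1$, by $\bI$. Lemma~\ref{L:orbit} and Proposition~\ref{P:models} give $\fS=\fM-3n+2$, which is Theorem~\ref{T:main}.

For a system attaining $\fS$, Lemma~\ref{L:orbit} places $\kappa_H(b)$ in $G_0\cdot\phi_\bU$ for one of these summands. Proposition~\ref{P:unique} then identifies the system locally with the corresponding model. Distinct models have harmonic curvature in distinct summands, so they are inequivalent. This proves Theorem~\ref{T:class}.
\end{proof}

\begin{cor}\label{C:lin}
A compatible system with $\dim\sym>\fM-3n+1$ is equivalent to a linear system near each point of an open dense subset of $M$. For $m=1$ this is sharp: the compatible system
\begin{equation}\label{E:nonlin}
u_{ke_1}=(u_{de_n})^2,\qquad u_\tau=0\quad(|\tau|=k,\ \tau\ne ke_1),
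\end{equation}
has symmetry dimension $\fM-3n+1$ and is nowhere linearizable.
\end{cor}

\begin{proof}
For the first assertion, use Theorems~\ref{T:main} and \ref{T:class} where $\kappa_H\ne0$. Use Proposition~\ref{P:KH} on the interior of the set where $\kappa_H=0$.

Let $m=1$, so $d\ge3$ and only $\GL_n$ acts on $\bW$. Under a contact transformation with new independent variables $\tilde x_l$, the tensor $\cW$ transforms by the matrix $(D_i\tilde x_l)$. This matrix is a function on $J^2$, so it is constant along $F$. Hence constancy of $\cW$ along $F$ is a contact invariant property, and every linear system has it. For \eqref{E:nonlin}, $\cW$ is a nonzero constant multiple of $u_{de_n}\,z_1^k\partial_n^d$. So \eqref{E:nonlin} is nowhere linearizable.

The solutions of \eqref{E:nonlin} are $h+(\partial_{x_n}^dh)^2x_1^k/k!$ with $h\in V$. In particular the system is compatible, and the first assertion gives $\dim\sym\le\fM-3n+1$. Its symmetries include the $n$ translations and the $\dim V-1$ shifts by $h\in V$ with $\partial_{x_n}^dh=0$. Moreover, the subgroup of $G_0$ preserving the lines $\R x_1$ and $\R\partial_{x_n}$ has dimension $n^2-2n+4$. It rescales the map $h\mapsto(\partial^d_{x_n}h)^2x_1^k$ by a character, whose kernel consists of symmetries. The total is $\dim V+n^2-n+2=\fM-3n+1$.
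\end{proof}

\appendix

\section{The cohomology computation}\label{A:coh}

We prove Proposition~\ref{P:coh}. Since $\g_-=\fn\ltimes V$, the complex $C^\bullet$ is the total complex of $C^\bullet(\fn,C^\bullet(V,\g))$. The differential of $C^\bullet(V,\g)$ vanishes on $V$-valued cochains. On $\fq$-valued cochains, it is the $\fq$-equivariant skew-symmetrization
\[
\delta_s:\textstyle\bigwedge^sV^*\otimes\fq\to\bigwedge^{s+1}V^*\otimes V.
\]
All these $\fq$-modules are completely reducible. So $C^\bullet(V,\g)$ is the direct sum of its cohomology and a contractible complex of $\fq$-modules. Since $\sZ\in\fq$, we obtain a graded isomorphism
\[
H^p\cong\bigoplus_{i+s=p}H^i(\fn,H^s(V,\g)).
\]
Here $H^0(V,\g)=V$, and $H^s(V,\g)=\ker\delta_s\oplus\coker\delta_{s-1}$ for $s\ge1$.

\begin{lem}\label{L:A1}
The maps $\delta_1$ and $\delta_2$ are injective.
\end{lem}

\begin{proof}
Identify $V$ with $S^d\R^{n+1}\otimes W$. For $i=1,2,3$, let $v_i=\ell_i^d\otimes y_i$, where $\ell_1,\ell_2,\ell_3\in\R^{n+1}$ are linearly independent and $0\neq y_i\in W$. If $m\ge2$, we also require the $y_i$ to be pairwise independent. Then
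\[
\fq v_i\subset T_i:=(\ell_i^{d-1}\R^{n+1}\otimes y_i)+(\ell_i^d\otimes W).
\]

We claim that the sum $T_1+T_2+T_3$ is direct. Extend the $\ell_i$ to a basis of $\R^{n+1}$. If $d\ge3$, no monomial occurs in two of the $T_i$. If $d=2$, then $m\ge2$ by \eqref{E:range}, and the only shared monomials are $\ell_i\ell_l$ with $i\ne l$. Such a monomial has coefficient in $\R y_i$ in $T_i$, has coefficient in $\R y_l$ in $T_l$, and is absent from the third space. The claim follows.

Now $\delta_1R=0$ gives $R(v_1)v_2=R(v_2)v_1$, so both sides vanish. Similarly, $\delta_2R=0$ gives $\sum_{\text{cyclic}}R(v_1,v_2)v_3=0$, so each term vanishes. The admissible triples are dense among all triples of vectors $\ell^d\otimes y$, and such vectors span $V$. Hence $R=0$ in both cases.
\end{proof}

It follows that
\begin{align*}
H^1&\cong H^1(\fn,V)\oplus H^0(\fn,\gl(V)/\fq),\\
H^2&\cong H^2(\fn,V)\oplus H^1(\fn,\gl(V)/\fq)\oplus H^0(\fn,\coker\delta_1).
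\end{align*}
As $V$ lies in negative degrees, $H^i(\fn,V)$ lies in degrees $\le i-1$. The $\fq$-modules $\gl(V)/\fq$ and $\coker\delta_1$ are direct summands of $\gl(V)$ and $\bigwedge^2V^*\otimes V$. So the next lemma completes the proof.

\begin{lem}
\begin{enumerate}
\item[(a)] $H^0(\fn,\gl(V))_r=0$ for $r\ge1$.
\item[(b)] $H^1(\fn,\gl(V))_r=0$ for $r\ge2$.
\item[(c)] $H^0(\fn,V^*\otimes V^*\otimes V)_r=0$ for $r\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An endomorphism of positive degree kills $V_d$. If it commutes with all $\partial_i$, then it kills $V$, because $V_d$ generates $V$ under differentiation.

(b) A cocycle of degree $r$ consists of maps $\gamma_i\in\gl(V)$ of degree $r-1\ge1$ with $[\partial_i,\gamma_l]=[\partial_l,\gamma_i]$. Write the $\gamma_i$ as differential operators, and apply the Poincar\'e lemma to their coefficients. This gives a map $B:V\to\R[z]\otimes W$ of degree $r$ with $[\partial_i,B]=\gamma_i$. We must show that $B(V)\subset V$.

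Since $\gamma_i(V_d)=0$, we have $\partial_iBv=B\partial_iv$ for $v\in V_d$. Fix $w\in W$, and let $0\ne\ell\in\cP_1$. Every $X\in\fn$ with $X\ell=0$ kills $B(\ell^dw)$. So $B(\ell^dw)=\ell^{d+r}c(\ell)$ for some $c(\ell)\in W$.

As $n\ge2$, there is $\lambda\in\cP_1$ independent of $\ell$. The expression
\[
B((\ell+t\lambda)^dw)=(\ell+t\lambda)^{d+r}c(\ell+t\lambda)
\]
is a polynomial of degree $\le d$ in $t$. Its coefficient of $\ell^{d+r}$ shows that $c(\ell+t\lambda)$ is polynomial in $t$. Its coefficient of $\lambda^{d+r}$ shows that $t^{d+r}c(\ell+t\lambda)$ has degree $\le d$. Thus $c=0$, and so $B(V_d)=0$. The identity $B\partial_iv=\partial_iBv-\gamma_iv$ now gives $B(V_j)\subset V$ for all $j$, by downward induction.

(c) Let $B:V\times V\to V$ be $\fn$-invariant of degree $r\geq2$. It lowers the total polynomial degree by $s=k-r\le d-1$. Invariance means that $B$ commutes with translations. Translating to the origin, we find
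\[
B(v,v')=\sum_{|\alpha|+|\beta|=s}B_{\alpha\beta}(\partial^\alpha v,\partial^\beta v'),
\]
with constant bilinear maps $B_{\alpha\beta}:W\times W\to W$. If $s<0$, the sum is empty and we are done.

Otherwise, take $v=\ell^dw$ and $v'=\lambda^dw'$, where $\ell=\sum p_iz_i$ and $\lambda=\sum q_iz_i$ are independent. Then $B(v,v')\in V$ is homogeneous of degree $2d-s>d$, so it is zero. Explicitly,
\[
\sum_{i=0}^s\frac{d!}{(d-i)!}\,\frac{d!}{(d-s+i)!}\;\ell^{d-i}\lambda^{d-s+i}\sum_{|\alpha|=i,\ |\beta|=s-i}p^\alpha q^\beta B_{\alpha\beta}(w,w')=0.
\]
The polynomials $\ell^{d-i}\lambda^{d-s+i}$ are linearly independent, so each inner sum vanishes. Since $n\ge2$, independent pairs $(p,q)$ are dense. Hence all $B_{\alpha\beta}$ vanish.
\end{proof}

\end{document}
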